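# QCD Correlators at Large $N_C$: Level Spacing and Couplings from the Euclidean OPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-$N_C$ resonance models are usually matched to the Operator Product Expansion (OPE) by assuming smooth masses and couplings. We start instead from a factorial bound on the OPE and its Euclidean remainders. If this bound gives an accuracy $e^{-\omega(Q^2)}$ for $K$ independent currents, then at least $(K-o(1))\,\omega(s)/2\pi$ resonances have $M^2\le s$. The constant is optimal. A spectrum that attains it consists locally, outside a set of density zero, of $K$ parallel trajectories with orthogonal couplings. For a smooth spectrum we derive the couplings to all orders in $\alpha_s$ and $1/M_n^2$, with an exponentially small error, whenever the level spacing exceeds half its largest allowed value. This threshold is sharp. The factorial bound is proved here for the Regge and five-dimensional towers. For QCD it is a hypothesis.

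## 1. Introduction

In the planar limit of a confining theory, a two-point function is a sum over infinitely many narrow mesons [1]. At large Euclidean momentum it is also described by perturbative QCD (pQCD) and the OPE [2]. For $K$ spin-1 currents, with the Lorentz tensors removed, the correlators form the matrix

$$\Pi(z)=\sum_n\frac{F_nF_n^\dagger}{M_n^2+z},\qquad z=Q^2=-q^2,\qquad F_n\in\mathbb C^K. \tag{1}$$

Finitely many subtractions are understood. The masses are ordered and tend to infinity, and degenerate states are counted separately. We write $\mathcal N(s)$ for the number of states with $M_n^2\le s$.

Sanz-Cillero [3] matched Eq. (1) to pQCD through $\mathcal O(\alpha_s)$. Assuming smooth masses, smooth couplings and alternating parities, he used

$$F_n^2=(M_n^2-M_{n-1}^2)\left[\tfrac1\pi\,\mathrm{Im}\,\Pi^{\rm pQCD}(M_n^2)+\mathcal O(1/M_n^2)\right] \tag{2}$$

to compare the Regge spectrum, $M_n^2\propto n$, with the five-dimensional one, $M_n\propto n$.

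Mondejar and Pineda [4] reached $\mathcal O(\alpha_s^3)$ and included $1/n^2$ corrections, postulating an expansion of $F_n^2$ in $1/n$ and $1/\ln n$. Bochicchio [5] treated arbitrary spin and anomalous dimension, assuming a smooth density of states. Tauberian theorems need no smoothness, but they give integrated spectral densities rather than individual levels [6,7]. The connection between the divergence of the OPE and the oscillations of the spectral function is known in models [8]. Boito et al. [9] worked it out for general Regge expansions of masses and couplings.

Here we argue in the opposite direction, from the Euclidean OPE to the individual resonances. The results are:

- a sharp bound on the level spacing, for arbitrary masses and couplings (Theorem 1);
- the local structure of the spectra that saturate it (Theorem 2);
- an all-orders form of Eq. (2), with no smoothness assumed for the couplings (Theorem 3).

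Several tools are borrowed. Band-limited test functions go back to Beurling and Selberg, and entered Tauberian theory in [10]. Mukhametzhanov and Pal [11] used them to obtain the optimal level spacing in two-dimensional conformal theories, which is the closest precedent for Theorem 1 at $K=1$. The counting is in the spirit of Landau's density theorem [12]. The truncated Borel–Laplace transform is standard, and the Gaussian-damped sinc function comes from sampling theory [13].

## 2. pQCD and OPE

Write the OPE as $\sum_{k\ge0}c_k(z)$, with $c_k=C_k(z)/z^k$. The function $C_0$ is the pQCD term, and $C_k$ collects the operators of dimension $2k$. These functions contain all orders in $\alpha_s$, in a fixed prescription for renormalons. Define

$$S_N=\sum_{k<N}c_k,\qquad \rho_N(s)=\frac{S_N(se^{-i\pi})-S_N(se^{i\pi})}{2\pi i},\qquad \rho=\rho_1 .$$

Thus $\rho=\mathrm{Im}\,\Pi^{\rm pQCD}/\pi$. We make two hypotheses.

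**(A) Factorial bound.** The $C_k$ are analytic for $|z|>z_0$ and $|\arg z|<\pi+\eta$, with $\eta>0$. There is a positive $C^1$ function $\omega$, with $s\omega'(s)/\omega(s)\to1/\sigma$ and $0<\sigma\le2$, such that

$$|c_k(z)|\le E_k(|z|),\qquad |\Pi(Q^2)-S_N(Q^2)|\le E_N(Q^2)\quad(Q^2>z_0,\ N\ge1),$$

$$E_k(s)=A\,(1+k)^p s^p\,\frac{\Gamma(\sigma k+1)}{\omega(s)^{\sigma k}} .$$

Here $A$ and $p$ are constants. The smallest of the $E_N(Q^2)$ is $e^{-(1+o(1))\omega(Q^2)}$. Factors such as $(\ln Q^2)^{\gamma k}$, produced by anomalous dimensions, can be absorbed in $\omega$. The remainder is constrained only on the Euclidean axis.

**(B) Asymptotic freedom.** For large $s$ the matrix $\rho(s)$ is positive definite and $|\rho(s)^{-1}|\le s^p$. For each fixed $N\ge1$,

$$\rho(s_0)^{-1/2}\rho_N(s)\,\rho(s_0)^{-1/2}\to\mathbb 1\qquad (s_0\to\infty,\ s/s_0\to1).$$

This holds when $\rho_{ij}=Z_iZ_j(b_{ij}+o(1))$, where $b$ is positive definite, the $Z_i$ are powers of $s$ times powers of $\ln s$, and the condensate terms are $o(Z_iZ_j)$.

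The scale that will govern the spectrum is

$$\Delta(s)=\frac{2\pi\sigma s}{\omega(s)}\sim\frac{2\pi}{\omega'(s)} . \tag{3}$$

### 2.1 Continuation to the Minkowski region

Fix a large $s_0$ and put

$$\lambda=\omega(s_0),\qquad w=(z/s_0)^{1/\sigma},\qquad u=(s/s_0)^{1/\sigma},\qquad s=q^2 .$$

We write $X\lesssim Y$ when $|X|\le e^{o(\lambda)}Y$ as $s_0\to\infty$, uniformly for $|w|$ in compact subsets of $(0,\infty)$. All powers of $s_0$ are $\lesssim1$. By Eq. (1), $\Pi\lesssim1$ for $|\arg u|\ge1/\lambda$ on the physical sheet.

**Lemma 1.** *Assume (A) and fix $2/3\le t<1$. There are functions $P^\pm(s)$, analytic and $\lesssim1$ in a fixed disc around $s/s_0=1$, such that in this disc*

$$\Pi(-s)-P^\pm(s)\lesssim e^{-\lambda t|\mathrm{Im}\,u|}\qquad(\pm\arg u\ge1/\lambda). \tag{4}$$

*For real $s$ in the disc and $1\le N\le\omega(s)/2\sigma$,*

$$\tilde\rho(s)\equiv\frac{P^+-P^-}{2\pi i}=\rho_N(s)+\mathcal O\big(E_N(s)+e^{-\lambda/2}\big). \tag{5}$$

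*Proof.* Choose $t<t'<1$. Since $\omega(|z|)=\lambda|w|(1+o(1))$, we have

$$E_k(|z|)\lesssim\Gamma(\sigma k+1)\,(\lambda t'|w|)^{-\sigma k}$$

uniformly in $k$. Define

$$B(\tau,w)=\sum_{k\ge1}c_k\,\frac{(\lambda w)^{\sigma k}\tau^{\sigma k-1}}{\Gamma(\sigma k)},\qquad P_\varphi(w)=c_0+\int_0^{te^{i\varphi}}e^{-\lambda w\tau}B(\tau,w)\,d\tau .$$

For $|\tau|\le t$ the series converges and $B\lesssim|\tau|^{\sigma-1}$. Hence $P_\varphi\lesssim1$ wherever $\mathrm{Re}(we^{i\varphi})\ge0$. Cauchy's theorem in $\tau$ gives

$$P_\varphi-P_{\varphi'}\lesssim\max_{\varphi\le\psi\le\varphi'}e^{-\lambda t\,\mathrm{Re}(we^{i\psi})}. \tag{6}$$

*Step 1: comparison with the truncated series.* Let $\arg w=-\varphi$, $X=\lambda t|w|$ and $L=\lceil X/\sigma\rceil$. The $k$-th term of $P_\varphi$ is $c_k\,\gamma(\sigma k,X)/\Gamma(\sigma k)$, where $\gamma$ is the lower incomplete gamma function.

If $X\ge1$ and $(a-X)(y-X)\le0$, then

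$$y^{a-1}e^{-y}\le X^{a-1}e^{-X}e^{(X-y)/X}.$$

Integrating gives $\Gamma(a)-\gamma(a,X)\le X^ae^{-X}$ for $a\le X$, and $\gamma(a,X)\le eX^ae^{-X}$ for $a\ge X$. So the $k$-th term of $P_\varphi-S_L$ is $\lesssim k(t/t')^{\sigma k}e^{-X}$, and

$$P_\varphi-S_L\lesssim e^{-X}. \tag{7}$$

Stirling's formula gives $E_L\lesssim e^{-X}$. By (A), therefore, $\Pi-P_0\lesssim e^{-\lambda tw}$ for $w>0$.

*Step 2: rotation.* Put $\theta=\pi/\sigma$ and $\alpha=\theta-\pi/2\ge0$. We claim that, for $0\le\varphi\le\alpha$,

$$\Pi-P_\varphi\lesssim e^{-\lambda t\,\mathrm{Re}(we^{i\varphi})}\qquad\left(-\varphi-\tfrac\pi2+\tfrac1\lambda\le\arg w\le-\varphi\right). \tag{8}$$

Let $\varphi'=\varphi+\delta\le\alpha$ with $0\le\delta\le\pi/2$. Suppose that the estimate for $P_\varphi$ is known on the ray $\arg w=-\varphi-\delta/2$. Consider

$$H=e^{\lambda twe^{i\varphi'}}(\Pi-P_{\varphi'}).$$

On that ray $H\lesssim1$, by Eq. (6). On the ray $\arg w=-\varphi'-\pi/2+1/\lambda$, the exponential, $\Pi$ and $P_{\varphi'}$ are all $\lesssim1$. Between the two rays $H\lesssim e^{\lambda|w|}$, and the opening is at most $3\pi/4$.

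Let $\beta$ be the angle measured from the bisector. The function

$$U=(|w|^{5/4}+|w|^{-5/4})\cos(5\beta/4)$$

is harmonic and positive in the sector. Given $\epsilon>0$, we have $\epsilon U\ge|w|$ on the arcs $|w|=R^{\pm1}$ once $R$ is large. The maximum principle, applied to each matrix element, gives $\ln|H|\le\lambda(\epsilon U+o(1))$. As $\epsilon$ is arbitrary, $H\lesssim1$, which is Eq. (8) for $\varphi'$.

Step 1 starts this induction with $\varphi=\delta=0$, and finitely many steps reach $\alpha$.

*Step 3: conclusion.* For $\mathrm{Im}\,s>0$ we have $u=we^{i\theta}$, so $\mathrm{Re}(we^{i\alpha})=\mathrm{Im}\,u$. If $0\le\arg u\le\pi/4$, then $\mathrm{Re}(we^{i\psi})\ge\mathrm{Im}\,u$ for all $\alpha\le\psi\le\theta$. Equations (6) and (8) thus give Eq. (4) with $P^+=P_\theta$. The lower half-plane is treated in the same way, with $P^-=P_{-\theta}$.

For real $s$, Eq. (7) applies to both $P^\pm$. Moreover,

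$$\frac{E_{k+1}}{E_k}\le\Big(1+\frac1{k+1}\Big)^p\Big(\frac{\sigma k+\sigma+1}{\omega(s)}\Big)^\sigma .$$

For large $s_0$ this is below a fixed constant smaller than one, for all $k<L$. Hence $S_L-S_N=\mathcal O(E_N)$, and Eq. (5) follows. ∎

## 3. Resonance theory at large $N_C$

### 3.1 Duality at the scale of one level

Put $\xi=(s-s_0)/(2\pi\sigma s_0)$. Call a function $\Phi(\xi)$, which may depend on $s_0$, *admissible* if it is analytic in a fixed disc around $\xi=0$ and, for some fixed $a<1$ and $b>0$,

$$\Phi\lesssim\exp\lambda\big[2\pi a|\mathrm{Im}\,\xi|-b(\mathrm{Re}\,\xi)^2\big].$$

Let $\chi(\xi)$ be a smooth nonnegative cutoff, equal to 1 for $|\xi|\le r/2$ and to 0 for $|\xi|\ge r$.

**Lemma 2.** *Assume (A), let $\Phi$ be admissible, and take $t>a$ in Lemma 1. For small enough $r$ there is $c>0$ such that*

$$\sum_nF_nF_n^\dagger\,(\chi\Phi)\big|_{s=M_n^2}=\int\tilde\rho\,\chi\Phi\,ds+\mathcal O(e^{-c\lambda}). \tag{9}$$

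*Proof.* Extend the cutoff as $\hat\chi=\chi(\mathrm{Re}\,\xi)\,\chi(\mathrm{Im}\,\xi/r^2)$. Let $P$ equal $P^\pm$ in the upper and lower half-planes. By the Cauchy–Pompeiu formula, the sum minus the integral in Eq. (9) is

$$\frac1\pi\int d^2s\,\big[\Pi(-s)-P(s)\big]\,\Phi\;\partial_{\bar s}\hat\chi .$$

On the support of the integrand $|\mathrm{Im}\,\xi|\le r^3$, and there are two regions.

Where $|\mathrm{Re}\,\xi|\ge r/2$, we have $\Phi\lesssim e^{\lambda(2\pi r^3-br^2/4)}$. The area integral of $|\Pi|+|P|$ is $\lesssim1$, because simple poles are integrable in the plane.

Where $|\mathrm{Im}\,\xi|\ge r^3/2$, we use $|\mathrm{Im}\,u|=2\pi|\mathrm{Im}\,\xi|(1+\mathcal O(r))$. By Eq. (4) the integrand is $\lesssim e^{-\pi\lambda r^3(t-a-\mathcal O(r))}$.

Both contributions are exponentially small for small $r$. ∎

Now measure masses and couplings in local units:

$$x_n=\frac{M_n^2-s_0}{\Delta(s_0)},\qquad v_n=[\Delta(s_0)\rho(s_0)]^{-1/2}F_n,\qquad \nu_{s_0}=\sum_nv_nv_n^\dagger\,\delta_{x_n}.$$

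A *local limit* is a limit $\nu$ of $\nu_{s_0}$ along a sequence $s_0\to\infty$, tested on continuous functions of compact support. We write $\mathrm{sinc}\,x=\sin(\pi x)/\pi x$.

**Lemma 3.** *Assume (A) and (B). Every sequence $s_0\to\infty$ has a subsequence with a local limit $\nu$. For every entire $f$ of exponential type at most $2\pi$ that is $\mathcal O(x^{-2})$ on the real axis,*

$$\int f\,d\nu=\mathbb 1\int f\,dx. \tag{10}$$

*Furthermore:*

*(i) $\nu(\{x\})\le\mathbb 1$ for every $x$.*

*(ii) If $e$ is a unit vector and $e^\dagger\nu e$ vanishes on $(x,x+1)$, then $e^\dagger\nu e=\sum_{l\in\mathbb Z}\delta_{x+l}$.*

*Proof.* First let the Fourier transform of $f$ be smooth and supported inside $(-2\pi,2\pi)$. Then $\Phi=f(\lambda\xi)e^{-\lambda\xi^2}$ is admissible. In Eq. (9), replace $\tilde\rho$ by $\rho_N$, with $N$ fixed and so large that $s^pE_N(s)\to0$. By (B) and dominated convergence,

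$$\int f(x)\,e^{-x^2/\lambda}\chi(x/\lambda)\,d\nu_{s_0}\to\mathbb 1\int f\,dx .$$

Choosing $f\ge0$ with $f\ge1$ on $[-1,1]$ shows that $\nu_{s_0}([-1,1])$ is bounded. Apply this at all centres close to $s_0$ and use (B). It follows that $\nu_{s_0}$ has uniformly bounded mass on the unit intervals in $|x|\le r\lambda$, for small $r$. This gives both compactness and Eq. (10) for the present class of $f$.

For general $f$, apply the result to $f((1-\epsilon)x)\,g(\epsilon x)$ and let $\epsilon\to0$. Here $g(0)=1$, and $g$ has a smooth Fourier transform supported inside $(-\pi,\pi)$.

Statement (i) follows from $f(y)=\mathrm{sinc}^2(y-x)$. For (ii), take $x=0$ and

$$f(y)=\frac{\sin^2\pi y}{y(1-y)}=\frac{\sin^2\pi y}{y}-\frac{\sin^2\pi y}{y-1}.$$

Its integral vanishes. Outside $(0,1)$ it is negative, except at the integers, where it is zero. By positivity, $e^\dagger\nu e$ is supported on $\mathbb Z$. The functions $\mathrm{sinc}^2(y-l)$ then show that each weight is one. ∎

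### 3.2 Level spacing

**Theorem 1.** *Under (A) and (B),*

$$M_{n+K}^2-M_n^2\le(1+o(1))\,\Delta(M_n^2),\qquad \mathcal N(s)\ge(K-o(1))\,\frac{\omega(s)}{2\pi}, \tag{11}$$

$$F_n^\dagger\rho(M_n^2)^{-1}F_n\le(1+o(1))\,\Delta(M_n^2). \tag{12}$$

*Proof.* Take $s_0=M_n^2$. Suppose that $x_{n+K}\ge\ell>1$ along a sequence of $n$. The interval $(0,\ell)$ then contains at most $K-1$ states, so some unit vector $e$ is orthogonal to all their $v_j$. Along a subsequence both $e$ and $\nu_{s_0}$ converge, and the limit $e^\dagger\nu e$ vanishes on $(0,\ell)$. Lemma 3(ii) puts a unit mass at $x=1$, a contradiction.

Set $\omega_n=\omega(M_n^2)/2\pi$. By Eq. (3), we have shown that $\omega_{n+K}-\omega_n\le1+o(1)$. Summing gives $\omega_n\le(1+o(1))n/K$, which is the bound on $\mathcal N$. Equation (12) follows from Lemma 3(i). ∎

Call the spectrum *minimal* if $\mathcal N(s)\sim K\omega(s)/2\pi$.

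**Theorem 2.** *Assume (A), (B) and minimality, and take $s_0=M_n^2$. Along a set of indices of density one, every local limit has the form*

$$\nu=\sum_{i=1}^Ke_ie_i^\dagger\sum_{l\in\mathbb Z}\delta_{a_i+l}, \tag{13}$$

*with $e_1,\dots,e_K$ orthonormal. Along this set,*

$$M_{n+K}^2-M_n^2\sim\Delta(M_n^2),\qquad F_n^\dagger\rho(M_n^2)^{-1}F_n\sim\Delta(M_n^2). \tag{14}$$

*If the first relation in Eq. (14) holds along all $n$, there is no exceptional set.*

*Proof.* Minimality and Theorem 1 give $\omega_n\sim n/K$. The bounded numbers $\epsilon_n=1-(\omega_{n+K}-\omega_n)$ therefore have mean zero, while $\liminf\epsilon_n\ge0$. So $|\epsilon_n|$ has mean zero, and so does $\sum_j2^{-|j|}|\epsilon_{n+j}|$, where $j$ runs over $n+j\ge1$. This sum tends to zero along a set of density one. Under the last assumption of the theorem, it tends to zero along all $n$.

Relabel $n+j$ as $j$, and pass to a subsequence on which all $x_j$ and $v_j$ converge. In the limit,

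$$\nu=\sum_jv_jv_j^\dagger\delta_{x_j},\qquad x_{j+K}=x_j+1 .$$

Suppose that a position $x$ occurs $\mu$ times. Then each $x+l$ occurs $\mu$ times, and $(x,x+1)$ contains $K-\mu$ states. The orthogonal complement $W$ of their vectors has dimension at least $\mu$.

For a unit vector $e\in W$, Lemma 3(ii) gives $e^\dagger\nu(\{x+l\})e=1$. Together with (i), this implies $\nu(\{x+l\})e=e$. But $\nu(\{x+l\})$ has rank at most $\mu$. Hence $\dim W=\mu$, and $\nu(\{x+l\})$ is the projector on $W$ for every $l$.

If the outer products of $\mu$ vectors sum to a projector of rank $\mu$, those vectors are orthonormal. By (ii), all states outside $x+\mathbb Z$ are orthogonal to $W$. This proves Eqs. (13) and (14). ∎

For $K=1$, Eq. (14) is Eq. (2) at leading order. No smoothness of either masses or couplings has been assumed.

### 3.3 Couplings

When the masses are regular, minimality can be relaxed by almost a factor of two.

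**Theorem 3.** *Let $K=1$ and assume (A).*

*(a) Assume also (B). If $(M_{n+1}^2-M_n^2)/\Delta(M_n^2)\to d>1/2$, then*

$$F_n^2\sim(M_n^2-M_{n-1}^2)\,\rho(M_n^2).$$

*(b) Let $M_n^2=m(n)$ for large $n$. Suppose that, for large $|y|$ in a sector around the positive axis, $m(y)$ is analytic, real on that axis, and satisfies $ym'(y)/m(y)\to\sigma$. If $m'(n)/\Delta(M_n^2)\to d>1/2$, then for some $c>0$*

$$F_n^2=m'(n)\left[\rho_N(M_n^2)+\mathcal O\big(E_N(M_n^2)+e^{-cn}\big)\right], \tag{15}$$

*uniformly for $1\le N\le\omega(M_n^2)/2\sigma$. At the largest such $N$, the whole error is exponentially small in $n$.*

*Proof.* Take $s_0=M_n^2$.

(a) Every local limit is supported on $d\,\mathbb Z$, and its weight at 0 is the limit of $|v_n|^2$. Use Eq. (10) with $f(x)=\mathrm{sinc}(x/d)\,g(x)$. Here $g(0)=1$, and $g$ has a smooth Fourier transform supported close enough to zero. The type of $f$ is below $2\pi$ because $d>1/2$. Since $f(ld)=\delta_{l0}$ and $\int f=d$, we obtain $|v_n|^2\to d$.

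(b) The assumptions give $\lambda\sim2\pi dn$, and $m(n\zeta)/m(n)\to\zeta^\sigma$ uniformly near $\zeta=1$. So $s=m(n+y)$ defines an analytic function $y(\xi)$ in a small fixed disc $|\xi|<r_0$. It is real for real $\xi$, and

$$\frac{dy}{d\xi}=\frac\lambda d\,\big(1+\mathcal O(r_0)+o(1)\big).$$

Take $\Phi=\mathrm{sinc}(y)\,e^{-y^2/n}$. Then

$$|\Phi|\le C\exp\big[\pi|\mathrm{Im}\,y|+2(\mathrm{Im}\,y)^2/n-|y|^2/n\big].$$

Thus $\Phi$ is admissible, with $a=(1+\mathcal O(r_0))/2d<1$. The sum in Eq. (9) reduces to $F_n^2$, because $\Phi$ vanishes at the other levels.

The integral in Eq. (9) is $\int G(y)\,\mathrm{sinc}(y)\,\chi\,dy$, where

$$G(y)=\tilde\rho(m(n+y))\,m'(n+y)\,e^{-y^2/n}\lesssim e^{-\mathrm{Re}(y^2)/n}.$$

Fix a small $\kappa>0$. The region $|y|>\kappa n$ contributes $\lesssim e^{-\kappa^2n}$. On the remaining segment $\chi=1$. Indent the path below 0 and write

$$\mathrm{sinc}\,y=\frac{e^{i\pi y}-e^{-i\pi y}}{2\pi iy}.$$

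Move the two terms to $\mathrm{Im}\,y=\pm\kappa n/2$. The first crosses the pole and yields $G(0)$. The vertical sides are $\lesssim e^{-3\kappa^2n/4}$, and the horizontal sides are $\lesssim e^{-\pi\kappa n/2+\kappa^2n/4}$.

Therefore $F_n^2=m'(n)\tilde\rho(M_n^2)+\mathcal O(e^{-cn})$, and Eq. (5) completes the proof. ∎

Equation (15) determines the correction left open in Eq. (2). Under its hypotheses, the expansion of the couplings postulated in [4,9] is a consequence of the expansion of the masses. Corrections such as $\ln n$, $1/n$ and $1/\ln n$ are allowed in $m(n)$.

## 4. Mass spectrum models

We first show that the standard towers satisfy (A), with exactly the constant that saturates Theorem 1.

**Proposition 4.** *Let $\Pi_0(z)$ be analytic and polynomially bounded for large $|z|$ and $|\arg z|<2\pi$, as is renormalisation-group improved pQCD at any order. Let $\rho$ be its spectral function, positive for large $s$. For $0<\sigma\le2$, $h>0$ and large $\Lambda$, set*

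$$m(y)=(\Lambda+hy)^\sigma,\qquad M_n^2=m(n),\qquad F_n^2=m'(n)\rho(M_n^2)\quad(n\ge0).$$

*Then (A) holds with $\omega(s)=2\pi s^{1/\sigma}/h$. The function $C_0$ equals $\Pi_0$ up to a polynomial, and the $C_k$ with $k\ge1$ are constants.*

*Proof.* Put $g(y)=m'(y)\rho(m(y))/(m(y)+z)$. For $z\ge1$ it is analytic in $\mathrm{Re}\,y\ge0$, since $|\arg m|<\pi$ there. Up to a subtraction polynomial, the Abel–Plana formula gives

$$\Pi(z)=\int_{\Lambda^\sigma}^\infty\frac{\rho(s)\,ds}{s+z}+\frac{g(0)}2+i\int_0^\infty\frac{g(iy)-g(-iy)}{e^{2\pi y}-1}\,dy .$$

The first term has the same discontinuity as $\Pi_0$ at large $|z|$. Their difference is therefore a polynomial plus a convergent series in $1/z$. The second term also has a convergent expansion.

In the third term, expand $1/(m+z)$ through order $z^{1-N}$. The remainder is $(-m/z)^{N-1}/(m+z)$. We have $|m(\pm iy)|\le(\Lambda+hy)^\sigma$. Also $\pi-|\arg m(\pm iy)|\ge2\arctan(\Lambda/hy)$, so $|m+z|^{-1}$ is bounded by a power of $1+y$.

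The region $y\le1$, where the pole of the last integrand cancels, grows only geometrically with $N$. For a suitable $p$, the rest is bounded by a constant times

$$z^{1-N}\int_0^\infty(\Lambda+hy)^{\sigma N+p}e^{-2\pi y}dy\le C\,z^{1-N}(1+N)^p\,\Gamma(\sigma N+1)\Big(\frac h{2\pi}\Big)^{\sigma N}.$$

The coefficients obey the same estimate. This is (A). ∎

In these models $\rho_N=\rho$, so (B) holds for the pQCD spectral function, and $\Delta(M_n^2)=m'(n)$. Adding finitely many light resonances preserves (A) and (B). A direct sum of $K$ such towers attains equality in Eqs. (11) and (12), so **the constants in Theorem 1 are optimal**.

### 4.1 Regge spectrum

For $\sigma=1$, Proposition 4 gives the Regge tower with the couplings of Eq. (2). Hypothesis (A) therefore includes the model preferred in [3].

Conversely, consider any tower with $M_n^2=\Lambda^2+n\,\delta M^2$. Theorem 1 excludes (A) for $\sigma<1$. For $\omega=Rs$, there are three regimes:

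| Range of $R$ | Consequence of (A) and (B) |
|---|---|
| $R>2\pi/\delta M^2$ | No choice of couplings is possible. |
| $\pi/\delta M^2<R\le2\pi/\delta M^2$ | The couplings must obey Eq. (15). |
| $R\le\pi/\delta M^2$ | Equation (2) can fail at leading order. |

For the last line, interleave two towers of Proposition 4, with intercepts $\Lambda$ and $\Lambda+h/2$. Give them weights $\epsilon$ and $1-\epsilon$, where $0<\epsilon<1/2$. The sum satisfies (A) and (B) with $d=1/2$. Yet $F_n^2/(\rho\,\delta M^2)$ alternates between $2\epsilon$ and $2(1-\epsilon)$. The same construction works for every $\sigma\le2$, so **the threshold in Theorem 3 is sharp**.

### 4.2 Five-dimensional spectrum

For $M_n=\Lambda+n\,\delta M$ we have $\mathcal N(s)\sim\sqrt s/\delta M$. Theorem 1 excludes (A) for every $\sigma<2$. For $\omega=R\sqrt s$ it requires $R\le2\pi/\delta M$, and Proposition 4 attains this value.

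Both spectra can thus reproduce pQCD to any order, but the large-order OPE separates them. **A bound of $k!$ type excludes the five-dimensional spectrum**, whatever its couplings and light states.

Equation (15) also corrects the error term of Eq. (2) for this spectrum. The derivative is $m'(n)=2M_n\delta M$, whereas $M_n^2-M_{n-1}^2=2M_n\delta M-(\delta M)^2$. Under the hypotheses of Theorem 3(b), with logarithmic Wilson coefficients,

$$\frac{F_n^2}{M_n^2-M_{n-1}^2}-\rho(M_n^2)\sim\frac{\delta M}{2M_n}\,\rho(M_n^2).$$

The correction is of order $1/M_n$, rather than $1/M_n^2$.

### 4.3 Several currents

Suppose that the vector and axial correlators satisfy (A) and (B) with the same $\omega$, and that both spectra are minimal. By Theorem 2, each is locally a tower of spacing $\Delta$, outside a set of density zero. Their levels then alternate, up to the order within asymptotically degenerate doublets. The parity pattern assumed in [3] thus follows from minimality.

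Next take the vector and tensor currents in the $1^{--}$ channel, with real couplings. Their perturbative spectral matrix is diagonal. Suppose that (A) and (B) hold for the $2\times2$ matrix, and that the level spacing is asymptotic to $\Delta/2$. Suppose also that the vector correlator alone satisfies Theorem 3(a), with its own $\omega$.

Theorem 2 makes $v_n$ and $v_{n+1}$ asymptotically orthonormal. Theorem 3 makes the squares of their vector components tend to $1/2$. Both components therefore have modulus $1/\sqrt2$ in the limit, and their relative sign alternates. Catà and Mateu [14] proposed this alternation as the simplest way to satisfy the mixed correlator. Under the stated assumptions it is the only one.

Finally, consider a model with $T$ trajectories of slope $\delta M^2$. By Theorem 1, it can reproduce $K$ currents with $\omega=R_Ks$ only if

$$KR_K\le\frac{2\pi T}{\delta M^2}.$$

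If $KR_K$ is unbounded as more operators are included, then $\mathcal N(s)/s\to\infty$, and no finite set of linear trajectories is enough. Cohen [15] used correlator matrices to argue for the much faster Hagedorn growth, under a different uniformity assumption.

## 5. Conclusions

A factorial bound on the Euclidean OPE controls the large-$N_C$ spectrum at the scale of a single level. An accuracy $e^{-\omega}$ for $K$ currents requires asymptotically at least $K\omega/2\pi$ states. Spectra with this minimal density are locally $K$ parallel trajectories, outside a set of density zero. For a smooth tower with spacing above half the maximum, the couplings are fixed to all orders in $\alpha_s$ and $1/M_n^2$, up to an exponentially small error. Both the density bound and the threshold are sharp.

Hypothesis (A) has not been derived from QCD. Theorem 1 allows any density of states, including a Hagedorn spectrum, whereas Theorems 2 and 3 concern the sparse spectra used in resonance models. All the results are asymptotic, and they do not alter the fits of [3] for the $\rho(770)$ and $a_1(1260)$.
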